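\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{\bf On co-Hopfian polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize co-Hopfian virtually polycyclic groups by gradings of a nilpotent Lie algebra, which answers questions of Cornulier. For these groups the co-Hopfian property is a commensurability invariant and a profinite invariant. We also give a $p$-adic criterion for all finitely generated virtually solvable subgroups of $\mathrm{GL}_n(\Q)$, and show that there commensurability invariance fails.
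\end{abstract}

\section{Introduction}

A group is {\it co-Hopfian} if each of its injective endomorphisms is onto. Belegradek~\cite{Bel} proved that a finitely generated torsion free nilpotent group $G$ is co-Hopfian exactly when every automorphism of its Lie algebra that maps $\log G$ into itself has determinant $\pm1$. Cornulier~\cite{Cor}, and independently Dekimpe and Der\'e~\cite{DD,Der1}, removed the dependence on the lattice: $G$ is co-Hopfian exactly when its Lie algebra has no nontrivial non-negative grading. The papers~\cite{DD,Der1} also cover torsion free virtually nilpotent groups.

At the end of the introduction of~\cite{Cor}, Cornulier asked whether the co-Hopfian property of a virtually polycyclic group can be characterized by Lie algebras, and whether it is sensitive to passing to finite index subgroups. He left the second question open even for virtually nilpotent groups. He asked the same about {\it weakly dis-co-Hopfian} groups, which are the groups having a descending chain of subgroups, all isomorphic to the whole group, with trivial intersection. Later work on solvable groups concerns endomorphisms whose iterated images have finite intersection~\cite{Der3,DP}, and direct products~\cite{DV}.

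We call a finitely generated virtually solvable subgroup of $\mathrm{GL}_n(\Q)$ an {\it $\mathcal S$-group}. Every virtually polycyclic group is an $\mathcal S$-group. The {\it rank} $\rk(\G)$ is the Hirsch number. To state the results we recall the {\it algebraic hull} of an $\mathcal S$-group $\G$~\cite{Mos2,Bau,AN,DP}. It is a linear algebraic $\Q$-group
\[
H=U\rtimes D,\qquad D\subseteq\Aut(U),
\]
where $U$ is unipotent of dimension $\rk(\G)$ and the identity component $D^\circ$ is a torus. It comes with a homomorphism $\pi\co\G\to H(\Q)$ with Zariski dense image, whose kernel $W$ is the largest finite normal subgroup of $\G$. We write $\bG=\pi(\G)$ and $\bar\gamma=\pi(\gamma)$. The group $N=\bG\cap U$ is the Fitting subgroup of $\bG$. Let $F$ be its Zariski closure, and let $\ff\subseteq\fu$ be the rational Lie algebras of $F\subseteq U$. Thus $\ff$ is the Mal'cev Lie algebra of $N$, and $\fu$ is the nilshadow of $\G$.

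For a field $K\supseteq\Q$, call a Lie algebra grading $\fu\otimes K=\bigoplus_{i\ge0}\fu_i$ {\it admissible} if $\fu_i\subseteq\ff\otimes K$ for all $i>0$. It is {\it trivial} if $\fu_i=0$ for all $i>0$.

\begin{thm}\label{main}
Let $\G$ be a virtually polycyclic group and $K$ a field of characteristic zero. The following are equivalent:\newline
(1) $\G$ is co-Hopfian;\newline
(2) every admissible grading of $\fu\otimes K$ is trivial;\newline
(3) every $D$-invariant admissible grading of $\fu$ is trivial.
\end{thm}

Condition (2) involves only the pair $(\fu,\ff)$, and not the action of $D$. If $\G$ is virtually nilpotent, then $\ff=\fu$. The theorem comes from an exact description of the intersection of all subgroups of $\G$ isomorphic to $\G$ (Proposition~\ref{core}), which also gives the following.

\begin{thm}\label{weak}
A virtually polycyclic group is weakly dis-co-Hopfian if and only if $W=1$ and no nonzero element of $\ff$ that is central in $\fu$ has degree $0$ in all $D$-invariant admissible gradings of $\fu$.
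\end{thm}

Theorem~\ref{main} is false for general $\mathcal S$-groups. There one has to work at one prime at a time and allow certain negative degrees. This leads to the notions of a {\it $p$-grading} and an {\it integral $p$-grading}, defined in Section~\ref{sec: rank}.

\begin{thm}\label{finrank}
Let $\G$ be an $\mathcal S$-group.\newline
(1) $\G$ is co-Hopfian if and only if, for every prime $p$, all integral $p$-gradings of $\G$ are trivial.\newline
(2) All finite index subgroups of $\G$ are co-Hopfian if and only if, for every prime $p$, all $p$-gradings of $\G$ are trivial.
\end{thm}

In Section~\ref{sec: inv} we show that among virtually polycyclic groups being co-Hopfian is a commensurability invariant and a profinite invariant, while being weakly dis-co-Hopfian is not a commensurability invariant. We also show that the least rank of an infinite co-Hopfian virtually polycyclic group is $6$. In Section~\ref{sec: rank} we construct a co-Hopfian $\mathcal S$-group with a subgroup and an overgroup of index two that are not co-Hopfian. The theorems are proved in Sections~\ref{proofs} and~\ref{proofs2}, which do not use any result of Sections~\ref{sec: inv} and~\ref{sec: rank}. Section~\ref{sec: cover} concerns self-coverings of manifolds.

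\section{Invariance properties and groups of small rank}\label{sec: inv}

The hull of a finite index subgroup of $\G$ is the Zariski closure of its image in $H$. It has the same $\fu$ and $\ff$, so Theorem~\ref{main} gives the following.

\begin{cor}\label{comm}
Among virtually polycyclic groups, being co-Hopfian is invariant under commensurability.
\end{cor}

Let $G$ be a simply connected solvable Lie group with Lie algebra $\mathfrak g$. The semisimple splitting~\cite{Aus} embeds $G$ in the real points of $U_G\rtimes T_G$, where $U_G$ is unipotent and $T_G\subseteq\Aut(U_G)$ is a torus, so that $G$ acts simply transitively on $U_G(\R)$. The projection of $\mathfrak g$ to the Lie algebra $\fu_G$ of $U_G$ is a linear isomorphism, and the toral component of $x\in\mathfrak g$ has the same eigenvalues as $\mathrm{ad}\,x$. Let $\fe\subseteq\fu_G$ correspond to the ideal of those $x$ for which these eigenvalues are purely imaginary. Then $\fu_G/\fe$ is abelian and $T_G$ acts trivially on it.

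\begin{cor}\label{lie}
A lattice in $G$ is co-Hopfian if and only if $\fu_G$ has no nontrivial non-negative grading with positive part in $\fe$. In particular, if one lattice in $G$ is co-Hopfian, then all are.
\end{cor}
\begin{proof}
A lattice $\G$ is torsion free and polycyclic, and both its rank and its cohomological dimension equal $\dim G$. Let $U'$ be the unipotent radical of its Zariski closure. A Levi subgroup of the closure fixes a point of $U_G(\R)$, so $\G$ acts freely and properly on an orbit of $U'(\R)$. Hence $\dim U'\ge\dim G$ and $U'=U_G$. By Lemma~\ref{hull}(2), the closure is $H\otimes\R$. It remains to show that $\ff\otimes\R=\fe$.

Consider the surjective homomorphism $\ell\co G\to\fu_G/\fe$. The logarithms of the moduli of the eigenvalues of $g\in G$ on $\fu_G$ are linear forms in $\ell(g)$, and these forms have no common zero except $0$. So $\ell(N)=0$, that is, $\ff\otimes\R\subseteq\fe$. Elements of $\G$ have integral characteristic polynomials on $\fu$, because they preserve a lattice in $\ff$ and have finite order on $\fu/\ff$. Therefore $\ell(\G)$ is discrete, and by Kronecker's theorem every element of $\G\cap\ker\ell$ has a power in $N$. As $\ell(\G)$ is cocompact, $\dim\fu_G/\fe=\rk(\G/N)=\dim\fu/\ff$.
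\end{proof}

Baik and Jang~\cite{BJ} showed that the profinite completion of a finitely generated residually finite group does not determine whether it is co-Hopfian. The polycyclic case is different.

\begin{cor}\label{prof}
If two virtually polycyclic groups have isomorphic profinite completions and one is co-Hopfian, then so is the other.
\end{cor}
\begin{proof}
Identify the completions of the two groups $\G'$ and $\G$. By Corollary~\ref{comm} we may assume that both are torsion free and polycyclic. By a theorem of Pickel~\cite{Pic}, their Fitting subgroups have the same closure $\hat N$, namely the Fitting subgroup of the completion.

Suppose $\G'$ is not co-Hopfian. By Lemma~\ref{endo} it has a non-surjective injective endomorphism that is the identity modulo the Fitting subgroup. Its completion $\hat\psi$ is the identity modulo $\hat N$, and maps some Sylow subgroup $\hat N_p$ isomorphically onto a proper open subgroup. View $\hat N_p$ as the closure of $N\subseteq\G$ in $F(\Q_p)$. For $\gamma\in\G$ let $c(\gamma)$ be the $p$-component of $\hat\psi(\gamma)\gamma^{-1}$. Then $\gamma\mapsto c(\gamma)\gamma$ is a homomorphism $\G\to H(\Q_p)$. Its image is Zariski dense, since it is dense modulo $F$ and $N$ goes to a dense subgroup of $\hat\psi(\hat N_p)$.

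By Lemma~\ref{hull}(2) it extends to an automorphism of $H$ over $\Q_p$. This automorphism is trivial on $H/F$ and maps $\hat N_p$ properly into itself. So its eigenvalues on $\fu$ are $p$-adic algebraic integers, and not all are units. Grade the generalized eigenspaces by a positive multiple of the valuation. This is a nontrivial admissible grading of $\fu\otimes\bar\Q_p$, so $\G$ is not co-Hopfian.
\end{proof}

Every nonzero nilpotent Lie algebra of dimension at most $6$ has a positive grading~\cite[\S1.2.2]{Cor}. So the least rank of an infinite co-Hopfian nilpotent group is $7$, the rank of an example in~\cite{Bel}. Polycyclic examples can be smaller.

\begin{cor}\label{six}
The least rank of an infinite co-Hopfian virtually polycyclic group is $6$. It is attained by a torsion free polycyclic group.
\end{cor}
\begin{proof}
Suppose $1\le\rk(\G)\le5$. We may assume that $W=1$ and $D$ is a torus. Put $k=\dim\fu/\ff$. If $k=0$, then $\fu$ has a positive grading, so let $k\ge1$.

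The torus $D$ acts trivially on $\fu/\ff$, hence faithfully on $E=\ff/[\ff,\ff]$. It contains the Zariski dense subgroup $\G/N$ of rank $k$, whose eigenvalues are algebraic units. So $D$ acts trivially on one-dimensional rational subquotients of $\ff$. By Dirichlet's unit theorem, $k\le\dim E-m$, where $m$ is the number of irreducible summands of $E$. Hence either $k=1$, or $k=2$ and $\ff$ is abelian and irreducible of dimension $3$. In both cases $\ff$ has an abelian complement fixed by $D$, which we put in degree $0$.

If $\ff$ is abelian, put it in degree $1$. Otherwise $\ff$ is the Heisenberg algebra, its sum with $\Q$, or the filiform algebra of dimension $4$. The last has a full flag of characteristic ideals, which would force $D=1$. In the other two cases $D$ fixes the center of $\ff$ and acts irreducibly on a two-dimensional complement. Both subspaces are preserved by the degree $0$ part, and we give them degrees $2$ and $1$ respectively. Thus $\G$ is not co-Hopfian.

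For the example, let $\ff$ be the free nilpotent Lie algebra of class $3$ on $\Q^2=\langle e_1,e_2\rangle$, and let $w=[e_1,e_2]$. A hyperbolic matrix $M\in\mathrm{SL}_2(\Z)$ acts on $\ff$ and fixes $w$. Define a derivation commuting with $M$ by
\[
\delta(v)=[w,(M-M^{-1})v]\quad(v\in\Q^2),\qquad\delta([\ff,\ff])=0.
\]
If $\Lambda$ is the Lie ring generated by $e_1,e_2$, then $N=\exp(12\Lambda)$ is a group invariant under $M(1+\delta)$. Let $\G=N\rtimes\Z$ be the corresponding semidirect product. It has rank $6$, with $\fu=\ff\rtimes\Q\delta$, and $D$ is the Zariski closure of $\langle M\rangle$.

Let $x,y\in\R^2$ be independent eigenvectors of $M$, and let $\pm\mu\ne0$ be the corresponding eigenvalues of $M-M^{-1}$. The eigenspaces of $M$ in $\fu\otimes\R$ are $\langle x,[w,x]\rangle$, $\langle y,[w,y]\rangle$ and $\langle\delta,w\rangle$. A $D$-invariant admissible grading therefore has homogeneous elements $x'\in x+\R[w,x]$ and $y'\in y+\R[w,y]$, of degrees $a,b\ge0$, and an element $\delta+cw$ of degree $0$. Then $w$ has degree $a+b$, and
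\[
[\delta+cw,x']=(c+\mu)[w,x'],\qquad[\delta+cw,y']=(c-\mu)[w,y'].
\]
One of the right hand sides is nonzero, so $a+b=0$. Hence $a=b=0$ and the grading is trivial.
\end{proof}

In Theorem~\ref{weak} the group $D$ cannot be dropped. The next example answers Cornulier's question on weakly dis-co-Hopfian virtually nilpotent groups negatively.

\begin{ex}\label{weakex}
Let $\fl\ne0$ be a rational nilpotent Lie algebra of class $c$ with no nontrivial non-negative grading, for instance a characteristically nilpotent one. Let $I$ be the augmentation ideal of its enveloping algebra, and put $E=I/I^{c+1}$ and $\fu=\fl\ltimes E$. The natural map $\iota\co\fl\to E$ is a cocycle, and it is injective by the Poincar\'e--Birkhoff--Witt theorem. Let $\varepsilon$ be the automorphism of $\fu$ equal to $1$ on $\fl$ and $-1$ on $E$. Choose an $\varepsilon$-invariant finitely generated torsion free nilpotent group $\G_0$ with Lie algebra $\fu$, and set $\G=\G_0\rtimes\langle\varepsilon\rangle$. Then $W=1$.

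Putting $E$ in degree $1$, and either $\fl$ or the graph of $\iota$ in degree $0$, gives two admissible gradings whose degree $0$ parts meet trivially. So $\G_0$ is weakly dis-co-Hopfian. On the other hand, an $\varepsilon$-invariant admissible grading restricts to a grading of $\fl$, which must be trivial. The last nonzero term of the lower central series of $\fl$ lies in $I^c$, so it is central in $\fu$. Therefore $\G$ is not weakly dis-co-Hopfian.
\end{ex}

\section{Solvable groups of finite rank}\label{sec: rank}

Let $\G$ be an $\mathcal S$-group. Put $\Aff(U)=U\rtimes\Aut(U)\supseteq H$, write $[a,h]=aha^{-1}h^{-1}$, and define the $\Q$-group
\[
A=\{a\in\Aff(U): [a,H]\subseteq F\}.
\]
It acts by conjugation on $H$ and $\fu$, and trivially on $H/F$.

For a prime $p$, let $\fv_p$ be the smallest $H$-invariant subspace of $\ff_p=\ff\otimes\Q_p$ such that all eigenvalues of all elements of $\G$ on $\ff_p/\fv_p$ are $p$-adic units. It vanishes if $\G$ is virtually polycyclic. Let $V_p=\exp\fv_p$, and let $N_p$ be the closure of $N$ in $F(\Q_p)$. We show in Lemma~\ref{padic} that $A(\Q_p)$ preserves $\fv_p$, that $V_p\subseteq N_p$, and that $\hat N_p=N_p/V_p$ is the Sylow $p$-subgroup of the closure of $N$ in the profinite completion of $\bG$.

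A {\it $p$-grading} of $\G$ is a cocharacter $\lambda\co\mathbb G_m\to A$ over $\Q_p$ whose weights on $\ff_p/\fv_p$ are non-negative. It is {\it trivial} if all these weights are zero. For a $p$-grading the limit
\[
c_\lambda(\gamma)=\lim_{t\to0}\,[\lambda(t),\bar\gamma]\in F(\Q_p)/V_p
\]
exists for each $\gamma\in\G$ (see Section~\ref{proofs2}). We call $\lambda$ {\it integral} if the following two conditions hold:
\begin{itemize}
\item[(a)] $c_\lambda(\G)\subseteq\hat N_p$;
\item[(b)] the homomorphism $\gamma\mapsto c_\lambda(\gamma)\bar\gamma$ from $\G$ to the profinite completion of $\bG$ lifts to a homomorphism $\G\to\hat\G$ that is injective on $W$.
\end{itemize}
Condition (b) is vacuous if $W=1$, in particular if $\G$ is torsion free.

The following group is a variation on the groups of Abels~\cite{Abe}.

\begin{prop}\label{counter}
There are torsion free $\mathcal S$-groups $\G_-\subset\G\subset\G_+$ of rank $8$, with both inclusions of index $2$, such that $\G$ is co-Hopfian while $\G_-$ and $\G_+$ are not. Their nilshadow has no nontrivial admissible grading.
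\end{prop}
\begin{proof}
Let $e_{ij}$ be the matrix units of size $5$. Let $N$ consist of the matrices
\[
1+x_{12}e_{12}+x_{13}e_{13}+x_{15}e_{15}+x_{23}e_{23}+x_{25}e_{25}+x_{35}e_{35}
\]
with $x_{35}\in\Z[1/3]$ and the other $x_{ij}$ in $\Z[1/6]$. The group $N$ is normalized by
\[
s_1=\diag(1,6,1,1,1)+e_{14},\quad s_2=\diag(1,1,3,1,1)+e_{45},\quad z=1+\tfrac12e_{35}.
\]
We have $[s_1,s_2]=1+e_{15}$, $[s_1,z]=1$, $s_2zs_2^{-1}=z^3$, and hence $[zs_1,s_2]=1+e_{15}-e_{35}\in N$. Put
\[
\G_-=\langle N,s_1^2,s_2\rangle,\qquad\G=\langle N,zs_1,s_2\rangle,\qquad\G_+=\langle N,z,s_1,s_2\rangle .
\]
These groups are torsion free and the two indices are $2$. They are finitely generated, because $\G/N\cong\Z^2$ and $N/[N,N]\cong\Z[1/6]^2\oplus\Z[1/3]$ is a finitely generated module over $\G/N$. Conjugation by $\diag(1,1,2,1,1)$ fixes $s_1,s_2$ and doubles $e_{35}$. It maps each of $\G_\pm$ onto a proper subgroup of itself.

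The hull of $\G$ has $\fu=\ff+\langle e_{14},e_{45}\rangle$ and $D=\{\diag(1,*,*,1,1)\}$. Consider a $D$-invariant $\Z$-grading of $\fu$, over any field, in which $\fu/\ff$ has degree $0$. The $D$-fixed subalgebra $\langle e_{14},e_{45},e_{15}\rangle$ is a graded Heisenberg algebra, so $e_{15}$ has degree $0$. The generators $e_{12},e_{23},e_{35}$ of $\ff$ span weight spaces of $D$, so they are homogeneous, and their degrees add up to $\deg e_{15}=0$. If the grading is non-negative on $\ff$, it is therefore trivial. By Lemmas~\ref{coch}(1) and~\ref{aver}, there are no nontrivial admissible gradings, and no nontrivial $p$-gradings for $p\ge5$, where $\fv_p=0$. There are none for $p=3$ either, since $\fv_3=\ff_3$.

For $p=2$ the space $\ff_2/\fv_2$ is spanned by $e_{35}$. Identify $F(\Q_2)/V_2$ with $\Q_2$, so that $\hat N_2=\Z_2$. Then $zs_1$ acts on it by $1$, and $s_2$ by $3$. If $\lambda$ is a nontrivial $2$-grading, the homomorphism $\gamma\mapsto c_\lambda(\gamma)\gamma$ from $\G$ to $H(\Q_2)/V_2$ kills $N$. So the images of $zs_1$ and $s_2$ commute. With $x=c_\lambda(zs_1)$, their commutator is $x-3x-1$. Hence $x=-\frac12\notin\Z_2$, and $\lambda$ is not integral. By Theorem~\ref{finrank}(1), $\G$ is co-Hopfian.
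\end{proof}

The $\mathcal S$-groups are the residually finite members of the class of finitely generated virtually solvable groups of finite Pr\"ufer rank. We do not obtain a criterion for the other members of this class.

\section{Preliminaries and proofs of Theorems~\ref{main} and~\ref{weak}}\label{proofs}

We use standard facts on nilpotent groups from~\cite{Seg}. We also use Mostow's theorem~\cite{Mos1}: over a field $K$ of characteristic zero, every reductive $K$-subgroup of a linear algebraic group lies in a Levi $K$-subgroup, and any two Levi $K$-subgroups are conjugate under the $K$-points of the unipotent radical. Reductive groups need not be connected. Throughout, $\G$ is an $\mathcal S$-group and $A$ is the group defined in Section~\ref{sec: rank}.

The first lemma is essentially known~\cite{Bau,Der2,DP}. We include a proof of the form that we need.

\begin{lem}\label{hull}
(1) A hull as described in the introduction exists, and $H^\circ/F$ is commutative.\newline
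(2) Let $K\supseteq\Q$ be a field, and let $H'$ be a $K$-group whose unipotent radical has dimension $\rk(\G)$ and contains its own centralizer. If $f\co\G\to H'(K)$ has Zariski dense image, then $f=\Phi\circ\pi$ for a $K$-isomorphism $\Phi\co H\to H'$.
\end{lem}
\begin{proof}
Let $G$ be the Zariski closure of the image of a representation of $\G$ in characteristic zero. It is virtually solvable, so its unipotent elements form its unipotent radical $R$. Let $\G_u$ be the intersection of the image with $R$. The closure of $\G_u$ has dimension at most $\rk(\G_u)$, with equality for rational representations. The quotient of $G^\circ$ by this closure is commutative, and has a dense finitely generated subgroup of rank at most $\rk(\G)-\rk(\G_u)$. Hence
\[
\dim R\le\rk(\G).\tag{$*$}
\]

(1) Start with a faithful rational representation. The virtually abelian group $\G/\G_u$ has a rational affine representation in which a finite index subgroup acts as a lattice of translations of rank $\rk(\G/\G_u)$. For the direct sum of the two representations, equality holds in $(*)$. Divide the Zariski closure by the centralizer of $R$ in a Levi $\Q$-subgroup. The quotient is $H=U\rtimes D$ with $D$ acting faithfully, and $U$ contains its centralizer.

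By $(*)$ applied to $\bG$, the kernel of $\pi$ has rank $0$. It is finite since $\G$ is virtually torsion free. A finite normal subgroup of $\bG$ is normal in $H$ and centralizes $U$, so it is trivial. A nilpotent normal subgroup of $\bG$ generates a nilpotent group together with $U$, so it acts unipotently on $\fu$ and lies in $U$. Thus $N$ is the Fitting subgroup. The commutators of $\bG\cap H^\circ$ lie in $N$, so $H^\circ/F$ is commutative.

(2) Let $G\subseteq H\times H'$ be the closure of $(\pi,f)(\G)$. Both projections are onto, and by $(*)$ both are injective on $R$. So the kernel of either projection centralizes $R$. Its image under the other projection then centralizes the unipotent radical, and hence is unipotent. Thus the kernel lies in $R$ and is trivial.
\end{proof}

\begin{lem}\label{endo}
Let $\phi$ be an injective endomorphism of $\G$. Then $\phi(W)=W$, and the induced endomorphism of $\bG$ is conjugation by some $\Phi\in\Aff(U)(\Q)$ normalizing $H$ and $F$. Moreover, some composition $\psi$ of a positive power of $\phi$ with an inner automorphism is induced by an element $\Psi\in A(\Q)$.
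\end{lem}
\begin{proof}
By additivity of the rank, $\pi\phi(\G)\cap N$ has the same rank as $N$, and $\pi\phi(\G)N$ has finite index in $\bG$. So the closure $H'$ of $\pi\phi(\G)$ contains $H^\circ$. By Lemma~\ref{hull}(2), $\phi$ is induced by an isomorphism $H\to H'$, and so $H'=H$. Hence $\phi(W)=W$. This automorphism of $H$ maps $N$ into $N$, so it preserves $F$. After composition with an inner automorphism by an element of $U(\Q)$ it preserves $D$, and is then conjugation by its own restriction to $U$. This gives $\Phi$.

The element $\Phi$ permutes the weights of the torus $H^\circ/U$ on $\fu$, and these generate its character group. So some power $\phi^j$ acts trivially on $H^\circ/U$ and on $H/H^\circ$. Put $Q=\bG/N\subseteq H/U$ and $Q^\circ=Q\cap(H^\circ/U)$. Then $q\mapsto\phi^j(q)q^{-1}$ is a cocycle of the finite group $Q/Q^\circ$ with values in $Q^\circ$, and $\phi^{jm}$ corresponds to $m$ times this cocycle. For $m=|Q/Q^\circ|$ this is a coboundary, so $\phi^{jm}$ is inner on $Q$. After correcting by an inner automorphism we have $[\Psi,\bG]\subseteq N$, and hence $[\Psi,H]\subseteq F$.
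\end{proof}

Note that $\psi$ is onto if and only if $\phi$ is. Fix generators $\gamma_1,\dots,\gamma_r$ of $\G$ and a normal finite index subgroup $\Delta$ with $\Delta\cap W=1$. Put $\bar\Delta=\pi(\Delta)$ and $M=\bar\Delta\cap N$.

\begin{lem}\label{lift}
Let $\Phi\in A(\Q)$, and let $\rho\co\G\to\G/\Delta$ be a homomorphism injective on $W$. Suppose that for each $i$ the element $\Phi\bar\gamma_i\Phi^{-1}$ lies in $\bG$ and has the same image in $\bG/\bar\Delta$ as $\rho(\gamma_i)$. Then $\Phi$ is induced by an injective endomorphism of $\G$.
\end{lem}
\begin{proof}
The group $\G$ is the fiber product of $\bG$ and $\G/\Delta$ over $\bG/\bar\Delta$. Take $\gamma\mapsto(\Phi\bar\gamma\Phi^{-1},\rho(\gamma))$.
\end{proof}

The idea of reading a grading off the eigenvalues of an endomorphism, as in the next lemma, is from~\cite{DD,Cor}.

\begin{lem}\label{coch}
(1) Every cocharacter of $A$ over $K$ is $U(K)$-conjugate to a cocharacter of $A\cap\Aut(U)$. The latter correspond exactly to the $D$-invariant $\Z$-gradings of $\fu\otimes K$ in which $\fu/\ff$ has degree $0$.\newline
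(2) Suppose the eigenvalues of $a\in A(\Q)$ on $\fu$ are algebraic integers. Then $A$ has a $\Q$-cocharacter with non-negative weights on $\fu$, whose degree $0$ part is the sum of the generalized eigenspaces of $a$ for the eigenvalues that are units.\newline
(3) If $a\in A(\Q_p)$, then $a^k=\lambda(p)\kappa$ for some $k\ge1$, where $\lambda$ is a $\Q_p$-cocharacter of $A$, the element $\kappa\in A(\Q_p)$ commutes with $\lambda$, and $\kappa^{n!}\to1$.
\end{lem}
\begin{proof}
(1) The group $U$ normalizes $A$, so the first claim follows from Mostow's theorem. If $b\in A\cap\Aut(U)$, then $[b,D]\subseteq F\cap\Aut(U)=1$. Conversely, an automorphism of $U$ that commutes with $D$ and is trivial on $U/F$ lies in $A$.

For (2) and (3), replace $a$ by a power so that the Zariski closure of the group generated by its semisimple part $a_s$ is a torus $S\subseteq A$. A Galois invariant homomorphism from the character group of $S$ to $\Z$ is a cocharacter defined over the ground field. In (2) take $\chi\mapsto\sum_p v_p(\mathrm{Nm}\,\chi(a_s))$, where $\mathrm{Nm}$ is the norm from the splitting field of $S$. In (3) take $\chi\mapsto v_p(\chi(a_s))$, which is integer valued after passing to a further power. Then $\kappa=\lambda(p)^{-1}a$ has unit eigenvalues in a faithful representation. So it lies in a compact subgroup, and $\kappa^{n!}\to1$.
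\end{proof}

In the situation of (1), for $\lambda$ in $A\cap\Aut(U)$ we have
\[
\lambda(t)\,ud\,\lambda(t)^{-1}=\lambda(t)(u)\cdot d\qquad(u\in U,\ d\in D).\tag{$**$}
\]
The next lemma is a variant of the averaging arguments of Cornulier~\cite{Cor} and Der\'e~\cite{Der1}.

\begin{lem}\label{aver}
Let $B$ and $D$ be $K$-subgroups of a linear algebraic group, with $D$ reductive and normalizing $B$. Let $E$ be a $K$-representation of $BD$. Suppose that over some extension of $K$ the group $B$ has a cocharacter whose weights on $E$ are non-negative and not all zero. Then it has such a cocharacter that is defined over $K$ and commutes with $D$.
\end{lem}
\begin{proof}
The groups $B$ and $BD$ have the same unipotent radical. Let $L\supseteq D$ be a Levi $K$-subgroup of $BD$, so that $L\cap B$ is a Levi subgroup of $B$. Let $Z$ be the connected center of $L_0=(L\cap B)^\circ$. Over an algebraically closed field, conjugate the given cocharacter into $L_0$. A positive multiple $\lambda$ of it is the product of a cocharacter $\lambda_Z$ of $Z$ and a cocharacter of $[L_0,L_0]$.

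The group $[L_0,L_0]$ acts with determinant $1$ on each weight space of $Z$ in $E$. So the weight of $\lambda_Z$ on that space is the mean of the weights of $\lambda$ there. Thus the weights of $\lambda_Z$ are non-negative and not all zero. The Galois group of $K$ and the group $D$ act on the cocharacters of $Z$ through a finite group, and they preserve this property. The sum of the orbit of $\lambda_Z$ is the required cocharacter.
\end{proof}

Let $C\subseteq H$ be the centralizer of all $\Q$-cocharacters of $A$ with non-negative weights on $\fu$, and put $\G_*=\pi^{-1}(C)$.

\begin{prop}\label{core}
Let $\G$ be virtually polycyclic. Then $\phi(\G_*)=\G_*$ for every injective endomorphism $\phi$, and $\G_*$ is the intersection of all subgroups of $\G$ isomorphic to $\G$.
\end{prop}
\begin{proof}
Any element of $\Aff(U)(\Q)$ that normalizes $H$ and $F$ normalizes $A$, and hence $C$. So $C$ is normal in $H$, and $\phi(\G_*)\subseteq\G_*$. To get equality it suffices to treat the endomorphism $\psi$ of Lemma~\ref{endo}.

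The element $\Psi$ preserves the lattice spanned by $\log N$ and is trivial on $\fu/\ff$. So its eigenvalues on $\fu$ are algebraic integers. By Lemma~\ref{coch}(2), its eigenvalues on the Lie algebra of $N\cap C$ are units, so its determinant there is $\pm1$. An injective endomorphism of a finitely generated torsion free nilpotent group with determinant $\pm1$ is onto; this is shown in the proof of~\cite[Theorem 1.1]{Bel}. Thus $\Psi$ maps $N\cap C$ onto itself. It is the identity on $(\bG\cap C)/(N\cap C)$, and $\psi(W)=W$. Hence $\psi(\G_*)=\G_*$.

Now let $\gamma\notin\G_*$, and choose a $\Q$-cocharacter $\lambda$ with non-negative weights that does not centralize $\bar\gamma$. By Lemma~\ref{coch}(1) and $(**)$, for each $h\in H(\Q)$ the map $t\mapsto\log[\lambda(t),h]\in\ff$ is a rational polynomial vanishing at $t=1$. The set $\log M$ contains a lattice of $\ff$. So there is an integer $t>1$ with $[\lambda(t),\bar\gamma_i]\in M$ for all $i$. By Lemma~\ref{lift}, with $\rho$ the quotient map, $\Phi=\lambda(t)$ is induced by an injective endomorphism $\phi$.

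Suppose $\gamma\in\phi^n(\G)$ for all $n$. Then the elements $[\lambda(t^{-n}),\bar\gamma]$ lie in $N$. They converge in $F(\R)$, where $N$ is discrete, so they are eventually constant. Hence $\Phi$ commutes with $\bar\gamma$. This is impossible, since $\Phi$ generates a Zariski dense subgroup of $\lambda(\mathbb G_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{core}, $\G$ is co-Hopfian if and only if $C=H$. By Lemma~\ref{coch}(1) this is equivalent to (3). Clearly (2) implies (3). Admissible gradings are the cocharacters with non-negative weights of the group
\[
B=\{b\in\Aut(\fu):(b-1)\fu\subseteq\ff\},
\]
which is normalized by $D$. So (3) implies (2) by Lemma~\ref{aver}, applied over $\Q$ with $E=\fu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
If $\G$ is weakly dis-co-Hopfian, then $\G_*=1$. Conversely, suppose $\G_*=1$, and enumerate the nontrivial elements of $\G$. Let $\phi$ be the injective endomorphism constructed so far, and suppose the next element has the form $\phi(\gamma)$. Choose an injective endomorphism $\phi'$ whose image misses $\gamma$, and replace $\phi$ by $\phi\phi'$. The successive images form the required chain.

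Next, $\G_*=1$ means that $W=1$ and $\bG\cap C=1$. A normal subgroup of $\bG$ meeting $N$ trivially is finitely generated and virtually abelian. It has a characteristic abelian subgroup of finite index, which lies in $N$. So it is finite, and hence trivial. Therefore $\bG\cap C\ne1$ if and only if $N\cap C\ne1$, that is, $F\cap C\ne1$. Since $F\cap C$ is normal in $U$, this holds if and only if $F\cap C$ meets the center of $U$ nontrivially. Conjugation by $U$ fixes central elements, so Lemma~\ref{coch}(1) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{finrank}}\label{proofs2}

Let $\mathbb A_f$ denote the finite adeles. For a subgroup $N'\subseteq N$, write $N'_p$ for its closure in $F(\Q_p)$.

\begin{lem}\label{padic}
(1) The space $\fv_p$ is invariant under $A(\Q_p)$, and is unchanged on passing to a finite index subgroup of $\G$.\newline
(2) $V_p\subseteq N_p$, and $\hat N_p=N_p/V_p$ is compact and open in $F(\Q_p)/V_p$.\newline
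(3) If $N'$ has finite index in $N$, then $V_p\subseteq N'_p$, the product $\prod_pN'_p$ contains an open subgroup of $F(\mathbb A_f)$, and $N'=F(\Q)\cap\prod_pN'_p$.\newline
(4) The closure $\hat N$ of $N$ in the profinite completion of $\bG$ is $\prod_p\hat N_p$.
\end{lem}
\begin{proof}
(1) If $a\in A(\Q_p)$, then $\bar\gamma$ and $a\bar\gamma a^{-1}$ differ by an element of $F$. So they have the same eigenvalues on any quotient of the $H$-module $\ff_p$, and minimality gives $a\fv_p=\fv_p$. Next consider the subalgebra generated by the subspaces
\[
\{x\in\ff_p:\mathrm{Ad}(\bar\gamma^n)x\to0\},\qquad\gamma\in\G.
\]
It is contained in the ideal $\fv_p$. It is $\G$-invariant, hence $H$-invariant, and all eigenvalues on the quotient are units. So it equals $\fv_p$. The displayed subspace is unchanged when $\gamma$ is replaced by a positive power.

(2) The group $N_p$ is open in $F(\Q_p)$ and normalized by $\bG$. So it contains the exponentials of the displayed subspaces, and these generate $V_p$. On $\ff_p/\fv_p$ the group $\bG$ acts as a finitely generated, virtually triangularizable group with unit eigenvalues, so this action is bounded. As $\bG/N$ is finitely presented, $N$ is the normal closure of a finite set. Finally, a bounded subset of a unipotent $p$-adic group generates a bounded subgroup.

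(3) The first claim holds because $V_p$ is divisible. The others are standard for finitely generated Zariski dense subgroups of $F(\Q)$, and they pass to ascending unions of such subgroups.

(4) The nilpotent group $N$ is dense in $\prod_p\hat N_p$, because it is dense in each pro-$p$ factor. By (3), its finite index subgroups are open in the induced topology. So $\prod_p\hat N_p$ is the profinite completion of $N$. It embeds in that of $\bG$, because each $N/N^m$ is finite and each $\bG/N^m$ is virtually polycyclic, hence residually finite.
\end{proof}

Let $\lambda$ be a $p$-grading. By Lemma~\ref{coch}(1) and $(**)$, the map $(t,h)\mapsto\lambda(t)h\lambda(t)^{-1}$ extends to a continuous map
\[
\Q_p\times H(\Q_p)/V_p\longrightarrow H(\Q_p)/V_p.\tag{$\dagger$}
\]
At $t=0$ it is an idempotent endomorphism $r_\lambda$, and $r_\lambda(\bar\gamma)=c_\lambda(\gamma)\bar\gamma$. In particular $c_\lambda$ is well defined, and $c_\lambda(\gamma\gamma')=c_\lambda(\gamma)\cdot\bar\gamma c_\lambda(\gamma')\bar\gamma^{-1}$.

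\begin{proof}[Proof of Theorem~\ref{finrank}(1)]
Suppose $\G$ is not co-Hopfian. By Lemma~\ref{endo} there is a non-surjective $\psi$ induced by $\Psi\in A(\Q)$. It is bijective on $W$ and on $\bG/N$, so $\Psi$ maps $N$ properly into itself. By Lemma~\ref{padic}(3), it maps some $\hat N_p$ properly into itself. Its eigenvalues on $\ff_p/\fv_p$ are then integral, and comparing Haar measures shows that they are not all units.

Replace $\psi$ by a power, so that $\Psi=\lambda(p)\kappa$ as in Lemma~\ref{coch}(3). Then $\lambda$ is a nontrivial $p$-grading. By continuity of $(\dagger)$,
\[
c_\lambda(\gamma)=\lim_{n\to\infty}[\Psi^{n!},\bar\gamma]\in\hat N_p ,
\]
which is condition (a).

For (b) we use the decomposition of a profinite group under an endomorphism, as in~\cite{Rei}. The endomorphisms of the finitely generated profinite group $\hat\G$ form a profinite monoid. So $\psi^{n!}$ converges to an idempotent $\sigma$, which is the identity on $W$. The kernel $P$ of $\sigma$ meets $W$ trivially, and contains $\sigma(\gamma)\gamma^{-1}$ for every $\gamma$. Since $\Psi$ is trivial on $\bG/N$, the group $P$ embeds in $\hat N$. So $P$ is the product of its Sylow subgroups, and these are normal in $\hat\G$. Let $c(\gamma)$ be the $p$-component of $\sigma(\gamma)\gamma^{-1}$. Then $\gamma\mapsto c(\gamma)\gamma$ is a homomorphism $\G\to\hat\G$ that is the identity on $W$, and $c(\gamma)$ maps to $c_\lambda(\gamma)$. Thus $\lambda$ is integral.

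Conversely, let $\lambda$ be a nontrivial integral $p$-grading. Let $\rho\co\G\to\G/\Delta$ be induced by the lift in (b). The lift maps $W$ injectively into $W$, so $\rho$ is injective on $W$. By continuity of $(\dagger)$, there are $n_0$ and a neighborhood $O$ of $1$ in $A(\Q_p)$ such that, modulo $V_p$,
\[
[\,g\lambda(p^n)g^{-1}k,\ \bar\gamma_i\,]\in c_\lambda(\gamma_i)M_p\qquad(g,k\in O,\ n\ge n_0,\ 1\le i\le r).\tag{$\ddagger$}
\]

We claim that for some $g\in O$ the cocharacter $g\lambda g^{-1}$ lies in a $\Q$-torus $S\subseteq A$. Take a maximal $\Q_p$-torus containing $\lambda$. The Lie algebra $\mathfrak c$ of its centralizer is a Cartan subalgebra. For regular $y\in\mathfrak c$, the map $(g,x)\mapsto\mathrm{Ad}(g)x$ on $A^\circ(\Q_p)\times\mathfrak c$ is a submersion at $(1,y)$. So $\mathrm{Ad}(g)\mathfrak c$ contains a rational regular element for some $g\in O$. Then $\mathrm{Ad}(g)\mathfrak c$ is defined over $\Q$, and so is the unique maximal torus of the corresponding Cartan subgroup. This proves the claim.

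By Lemma~\ref{padic}(3) there is a compact open subgroup $\mathcal K\subseteq S(\mathbb A_f)$ such that every $k\in\mathcal K$ satisfies $k_p\in O$ and $[k_q,\bar\gamma_i]\in M_q$ for all $i$ and all primes $q$. The group $S(\mathbb A_f)/S(\Q)\mathcal K$ is finite, by finiteness of class numbers~\cite{Bor}. Let $x$ be the adele equal to $g\lambda(p)g^{-1}$ at $p$ and to $1$ elsewhere. Then there are $n\ge\max(n_0,1)$ and $k\in\mathcal K$ with
\[
\Phi=x^nk\in S(\Q).
\]
The commutator $[\Phi,\bar\gamma_i]$ lies in $M_q$ for $q\ne p$, and satisfies $(\ddagger)$ at $p$. By Lemma~\ref{padic}(3) it lies in $N$, and in $\hat N$ it is congruent to $c_\lambda(\gamma_i)$ modulo the closure of $M$. By Lemma~\ref{lift}, $\Phi$ is induced by an injective endomorphism $\phi$ of $\G$.

Since $\lambda$ is nontrivial and $k_p$ lies in a compact group, the determinant of $\Phi$ on $\ff_p/\fv_p$ is not a unit. So $\Phi$ does not map $\hat N_p$ onto itself, and $\phi$ is not onto.
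\end{proof}

\begin{proof}[Proof of Theorem~\ref{finrank}(2)]
Suppose a finite index subgroup is not co-Hopfian. By part (1) it has a nontrivial $p$-grading for some $p$. By Lemma~\ref{coch}(1), this gives a cocharacter of the stabilizer of $\fv_p$ in $B\otimes\Q_p$, where $B$ is as in the proof of Theorem~\ref{main}. Lemma~\ref{aver}, with $K=\Q_p$ and $E=\ff_p/\fv_p$, gives a nontrivial $p$-grading of $\G$.

Conversely, let $\lambda$ be a nontrivial $p$-grading of $\G$. It is also one for every finite index subgroup, so we may assume that $\G$ is torsion free. Inside $H(\Q_p)/V_p$ put
\[
G=\G N_p/V_p,\qquad G'=G\cap r_\lambda^{-1}(G),
\]
and let $\G'$ be the preimage of $G'$ in $\G$. Two elements of $\G$ lie in the same left coset of $\G'$ exactly when their $c_\lambda$-values lie in the same left coset of $\hat N_p$. The set $c_\lambda(\G)$ lies in the group generated by the $\G$-conjugates of the $c_\lambda(\gamma_i)$. This group is bounded, as in the proof of Lemma~\ref{padic}(2). So $\G'$ has finite index in $\G$.

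Since $r_\lambda$ is idempotent, it maps $G'$ into $G'$. Hence $c_\lambda(\G')\subseteq G'\cap\hat N_p$. The latter group is open in $\hat N_p$, so it is the closure of the image of $\G'\cap N$. Thus $\lambda$ is integral for $\G'$, and $\G'$ is not co-Hopfian by part (1).
\end{proof}

\section{Self-coverings of infra-solvmanifolds}\label{sec: cover}

Baues~\cite{Bau} proved that the torsion free virtually polycyclic groups are the fundamental groups of closed infra-solvmanifolds, and that two such manifolds with isomorphic fundamental groups are diffeomorphic. So a closed infra-solvmanifold has a smooth self-covering of degree greater than one exactly when its fundamental group is not co-Hopfian. Theorem~\ref{main} and Corollary~\ref{six} give the following extension of the theorem of Dekimpe and Der\'e~\cite{DD,Der1} on infra-nilmanifolds.

\begin{cor}
A closed infra-solvmanifold has a smooth self-covering of degree greater than one if and only if the nilshadow of its fundamental group has a nontrivial admissible grading. This is always the case in dimensions $1$ to $5$, and it fails for some manifold of dimension $6$.
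\end{cor}

\end{document}
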